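\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The maximal number of quasi-Galois points of an irreducible plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tC}{\widetilde C}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\begin{abstract}
We prove that an irreducible complex plane curve of sufficiently large degree $d$, with arbitrary singularities, has at most $3d+3$ quasi-Galois points outside its singular locus. If the curve is not rational, the bound holds with the singular points included. Equality holds exactly for the irreducible curves $X^d+Y^d+Z^d+c(XYZ)^{d/3}=0$, and all other curves have fewer than $11d/4$ such points. For smooth curves we determine the maximum in every degree $d\ge4$.
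\end{abstract}
\maketitle

\section{Introduction}
This article concerns the largest number of quasi-Galois points that a plane curve of given degree can have.

Let $C\subset\PP^2$ be an irreducible curve of degree $d\ge4$ over $\C$, and let $\pi_P$ be the projection of $C$ from a point $P\in\PP^2$. Following Fukasawa, Miura and Takahashi \cite{fmt}, we call $P$ \emph{quasi-Galois} if the group
$$G[P]=\{\sigma\in{\rm Bir}(C)\mid \pi_P\circ\sigma=\pi_P\}$$
is non-trivial. Such a point is \emph{extendable} if some non-trivial element of $G[P]$ is induced by a linear transformation of $\PP^2$. For smooth $C$, every quasi-Galois point is extendable.

The known counts concern smooth curves. In \cite{fmt}, the flex formula is used to bound the numbers of inner points and of outer points with $|G[P]|\ge3$. That paper also shows that the Fermat curve has $3d+3$ quasi-Galois points, and that a quartic has at most $21$ outer points with $|G[P]|=2$. Takahashi \cite{takahashi} treated inner points of quintics. The sequel \cite{fmt2} determines the possible numbers of points with $|G[P]|=n$ for each $n\ge3$, and points out the relation to reflection groups. Miura and Takahashi \cite{mt} used this relation for Fermat varieties. All of this rests on the linearity of $G[P]$, which fails for singular curves. For those, finiteness follows from Pirola--Schlesinger \cite{ps}, and bounds are known in the special case of Galois points \cite{fukasawa}.

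We obtain the sharp bound without any assumption on the singularities or on linearity. Put
$$C_{d,c}:\quad X^d+Y^d+Z^d+c(XYZ)^{d/3}=0,$$
where $c^3\ne-27$, and $c=0$ unless $3\mid d$.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that the following hold for every irreducible plane curve $C$ of degree $d\ge d_0$.
\begin{itemize}
\item[(1)] There are at most $3d+3$ quasi-Galois points in $\PP^2\setminus{\rm Sing}(C)$. Equality holds if $C$ is projectively equivalent to some $C_{d,c}$. Otherwise there are fewer than $11d/4$.
\item[(2)] If $C$ is not rational, then (1) holds with $\PP^2$ in place of $\PP^2\setminus{\rm Sing}(C)$.
\item[(3)] If $C$ is rational, there are fewer than $15d$ quasi-Galois points in $\PP^2$.
\end{itemize}
\end{theorem}

Some condition on $d$ is necessary, as the next theorem shows. We write $G_{23},\dots,G_{27}$ and $G(n,p,r)$ for the groups of Shephard and Todd.

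\begin{theorem}\label{ext}
An irreducible plane curve of degree $d\ge4$ has at most $3d+3$ extendable quasi-Galois points, with the following exceptions up to projective equivalence:
\begin{itemize}
\item[(1)] the Klein quartic, which has $21$;
\item[(2)] the Wiman sextic and the curves of degree $12$ defined by invariants of $G_{27}$, which have $45$;
\item[(3)] the curve $Z^{12}=XY(X^{10}+11X^5Y^5-Y^{10})$, which has $51$.
\end{itemize}
Hence the maximal number of quasi-Galois points of a smooth curve of degree $d$ is $21,45,51$ for $d=4,6,12$, and is $3d+3$ for every other $d\ge4$.
\end{theorem}

Two matters remain open. We do not compute $d_0$. Also, for rational curves our proof of (1) admits singular points of bounded multiplicity, but we do not know whether $15d$ can be replaced by $3d+3$ in (3).

Section 3 attaches to each non-trivial element of $G[P]$ a substitute for the root of a reflection. Theorem \ref{ext} is proved in Section 4. In Section 5, incidence geometry of the roots shows that a curve of genus at least two with $11d/4$ quasi-Galois points has many extendable ones. Sections 6 and 7 treat genus one and zero.

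\section{Preliminaries}
Let $\varphi:\tC\to C$ be the normalization and $g$ its genus. Put $L=\varphi^*\mathcal O(1)$, and let $V\subset H^0(\tC,L)$ be the space of linear forms. For $P\in\PP^2$, let $V_P\subset V$ be the two-dimensional space of forms vanishing at $P$, and let $B_P$ be its base divisor. The degree of $B_P$ is the multiplicity $m_P\ge0$ of $C$ at $P$. We regard $G[P]$ as a subgroup of $\Aut(\tC)$. For $\sigma\in G[P]$ and $s\in V_P\setminus\{0\}$, the divisor ${\rm div}(s)-B_P$ is a fiber of $\pi_P$, so
\begin{equation}\label{move}
\sigma_*{\rm div}(s)-{\rm div}(s)=\sigma_*B_P-B_P.
\end{equation}
If $P\ne Q$, then $\pi_P$ and $\pi_Q$ generate $\C(\tC)$, so $G[P]\cap G[Q]=\{1\}$.

We write $A\gg B$ if $A\ge cB$ for a constant $c>0$. The following results are classical.

\begin{fact}\label{classical}
\begin{itemize}
\item[(1)] (Hurwitz) If $g\ge2$, then $|\Aut(\tC)|\le84(g-1)<42d^2$.
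\item[(2)] (Castelnuovo) If $\tC$ is birational to a non-degenerate curve of degree $D$ in $\PP^r$, then $g\le D^2/(2r-2)$. If $f_1,f_2$ generate $\C(\tC)$, then $g\le(\deg f_1-1)(\deg f_2-1)$.
\item[(3)] (Jordan) A finite subgroup of ${\rm GL}_r(\C)$ has an abelian normal subgroup of index bounded in terms of $r$.
\item[(4)] (Schur) A central extension of a finite group is finite if it is generated by finitely many elements of finite order.
\end{itemize}
\end{fact}

\begin{fact}[\cite{ps}]\label{finite}
For all but finitely many $P\in\PP^2$, the monodromy group of $\pi_P$ is the full symmetric group. As $d\ge4$, there are only finitely many quasi-Galois points.
\end{fact}

Beck deduced the next result from the Szemer\'edi--Trotter theorem, which holds over $\C$ by \cite{toth}.

\begin{fact}[\cite{beck,toth}]\label{beck}
There is a constant $c>0$ such that $n$ points of a complex projective space, at most $n-k$ of which are collinear, span at least $cnk$ lines.
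\end{fact}

The next one is the case of bidegree $(1,1)$ of the Beukers--Smyth bound for torsion points on curves.

\begin{fact}[\cite{bs}]\label{bs}
A M\"obius transformation which sends more than $22$ roots of unity to roots of unity has the form $z\mapsto cz^{\pm1}$.
\end{fact}

\begin{fact}\label{tits}
\begin{itemize}
\item[(1)] (Breuillard \cite{breuillard}) If $\sigma,\tau\in{\rm PGL}_2(\C)$ generate a group which is not virtually solvable, then two words in $\sigma^{\pm1},\tau^{\pm1}$ of absolutely bounded length freely generate a free group.
\item[(2)] (\cite[Chapter 4]{wagon}) If the free group on $a,b$ acts on a set $T$ with abelian stabilizers, then there is a partition $T=T_1\sqcup\dots\sqcup T_4$ with $T=T_1\sqcup aT_2=T_3\sqcup bT_4$.
\end{itemize}
\end{fact}

\section{Fundamental results}
Let $M$ be the space of all rational sections of $L$. We consider $\C$-linear automorphisms $\gamma$ of $M$ which satisfy $\gamma(fs)=\overline\gamma(f)\gamma(s)$ for an automorphism $\overline\gamma$ of $\C(\tC)$. Such a map is determined by its restriction to $V$. It is also determined by $\overline\gamma$ and the image of one non-zero section.

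Each non-trivial element of $G[P]$ is induced by a unique such map $\sigma$ fixing $V_P$ pointwise. We call $\sigma$ a \emph{lift at $P$}. It has the same order as $\overline\sigma$. The space
$$r(\sigma)=(\sigma-1)V\subset M$$
is one-dimensional, and we call it the \emph{root} of $\sigma$. If $\sigma V=V$, then $P$ is extendable.

Throughout this section, all lifts are taken at points of multiplicity at most $\mu$.

\begin{lemma}\label{poles}
Let $\gamma$ be a product of $k$ lifts. The poles of the sections in $\gamma V$ are bounded by a common divisor of degree at most $k\mu$. If $\overline\gamma=1$, then $\gamma$ is multiplication by a function of degree at most $k\mu$.
\end{lemma}

\begin{proof}
The divisor ${\rm div}(\gamma s)-\overline\gamma_*{\rm div}(s)$ does not depend on $s\in M\setminus\{0\}$. By (\ref{move}) and induction, its positive and negative parts have degree at most $k\mu$.
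\end{proof}

\begin{lemma}\label{roots}
Let $\sigma,\tau$ be lifts at distinct points $P,Q$.
\begin{itemize}
\item[(1)] The map $\sigma^{-1}\tau$ fixes the equation of the line $\overline{PQ}$, and
$$(\sigma^{-1}\tau-1)V=\sigma^{-1}(r(\sigma)+r(\tau))\supset r(\sigma^{-1}).$$
\item[(2)] If $g\ge2$, then $r(\sigma)\ne r(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(\tau-\sigma)V_P=r(\tau)$ and $(\tau-\sigma)V_Q=r(\sigma)$, which gives (1).

The group $H=\langle\sigma,\tau\rangle$ fixes a non-zero section, so it embeds in the finite group $\Aut(\tC)$. Choose an $H$-invariant Hermitian inner product on the span of $HV$. Then $r(\sigma)\perp V_P$ and $r(\tau)\perp V_Q$. If the two roots were equal, they would be orthogonal to $V$. Then $\|\sigma v\|^2=\|v\|^2+\|\sigma v-v\|^2$ for all $v\in V$, which forces $\sigma=1$.
\end{proof}

\begin{lemma}\label{dihedral}
Let $g\ge2$, and let $R\subset M$ be two-dimensional. Suppose that $k>62$ lifts at distinct points preserve $R$ and have their roots in $R$. Then $k\le d+2\mu+2$.
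\end{lemma}

\begin{proof}
The group $H$ generated by these lifts preserves $U=V+R$ and acts trivially on $U/R\ne0$. A function $f$ with $fU=U$ is constant, so $H$ embeds in $\Aut(\tC)$ and is finite. Thus $U=R\oplus T$, where $H$ acts trivially on $T$. Since $\dim(V\cap T)\le1$, the space $V$ projects onto $R$. Hence the lifts act on $R$ as reflections, with $k$ distinct roots.

In a finite subgroup of ${\rm PGL}_2(\C)$ which is not dihedral, at most $62$ points of $\PP^1$ have non-trivial stabilizer. So $H$ is monomial in some basis $a,b$ of $R$, and at least $k-2$ of the lifts have the form $(a,b)\mapsto(cb,c^{-1}a)$. They generate a group of order at least $2(k-2)$, which fixes $ab/z^2$ for every $z\in T\setminus\{0\}$.

One of these functions is non-constant, since otherwise $\dim T=1$, $V=U$, and $C$ is a conic. As $R$ is spanned by two roots, this function has degree at most $2(d+2\mu)$ by Lemma \ref{poles}. The assertion follows.
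\end{proof}

Distinct products of lifts may induce the same automorphism of $\tC$. The next lemma controls this.

\begin{lemma}\label{four}
Let $32\mu<d$. There is a set $\mathcal E$ of lines with the following properties.
\begin{itemize}
\item[(1)] At most two lines of $\mathcal E$ pass through any point of multiplicity at most $\mu$.
\item[(2)] Each automorphism of $\tC$ is induced by at most four distinct maps of the form $\sigma^{-1}\tau$, where $\sigma,\tau$ are lifts at $P\ne Q$ and $\overline{PQ}\notin\mathcal E$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider morphisms $\psi$ from $\tC$ to the dual plane such that $\deg\psi^*\mathcal O(1)\le16\mu$ and $\varphi(x)\in\psi(x)$ for all $x$. Such a morphism is non-constant. There is at most one, since intersecting the lines given by two of them would yield $d\le32\mu$. If $\psi$ exists and its image is a line or a conic, let $\mathcal E$ be this image. Otherwise let $\mathcal E=\emptyset$. If $\mathcal E$ is the pencil through a point $O$, then $\psi=\pi_O$ and $m_O\ge d-16\mu>\mu$. This proves (1).

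Let $h_1,\dots,h_5$ be distinct maps of the form $\sigma^{-1}\tau$ which induce the same automorphism. Let $s_i\in V$ be the equation of the line corresponding to $h_i$. By Lemma \ref{poles}, $h_1h_i^{-1}$ is multiplication by a function $\eta_i$ of degree at most $4\mu$. The $\eta_i$ are distinct and $h_1s_i=\eta_is_i$, so the five lines are distinct. We show that one of them belongs to $\mathcal E$.

Suppose that three are concurrent, say $s_3=c_1s_1+c_2s_2$. Applying $h_1$ gives
$$c_1(\eta_1-\eta_3)s_1+c_2(\eta_2-\eta_3)s_2=0.$$
Then $\psi$ exists, and its image is the pencil containing these three lines.

Otherwise, use $s_1,s_2,s_3$ as a basis of $V$. For $j=4,5$, the expression $s_j=\sum c_is_i$ gives $\sum c_i(\eta_i-\eta_j)s_i=0$. So $\psi=(\psi_1:\psi_2:\psi_3)$ exists and equals $(c_i(\eta_i-\eta_j))_i$ for both values of $j$. By substitution, the conic
$$(\eta_2-\eta_3)\psi_1T_2T_3+(\eta_3-\eta_1)\psi_2T_3T_1+(\eta_1-\eta_2)\psi_3T_1T_2=0$$
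over $\C(\tC)$ contains $s_1,\dots,s_5$ and $\psi$. It is the unique conic through $s_1,\dots,s_5$, so it is smooth and defined over $\C$. Hence it is the image of $\psi$.
\end{proof}

\section{The number of extendable quasi-Galois points}
We prove Theorem \ref{ext} together with the following statement.

\begin{proposition}\label{fermat}
If $C$ has more than $\max(63,3d/2+3)$ extendable quasi-Galois points, then $C$ is projectively equivalent to some $C_{d,c}$. Each $C_{d,c}$ is smooth and has at least $3d+3$ quasi-Galois points.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ext} and Proposition \ref{fermat}]
Suppose that infinitely many projective transformations preserve $C$. Orbits of $\mathbb G_a$ in $\PP^2$ lie on conics, so $C$ is the closure of an orbit of $\mathbb G_m$, say $X^aY^{d-a}=Z^d$ with $\gcd(a,d)=1$. Its only inflectional branches have the distinct order sequences $(0,a,d)$ and $(0,d-a,d)$. Both are fixed by every linear automorphism, which is therefore diagonal. So there are at most three extendable points.

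We may now assume that the group of linear automorphisms is finite. By the standard form in \cite[Section 3]{fmt}, a non-trivial linear element of $G[P]$ is represented by a reflection with root $P$ which fixes the defining form $F$ of $C$. Let $\Gamma\subset{\rm GL}_3(\C)$ be generated by these reflections. It is finite by Fact \ref{classical}(4), and the extendable points are exactly the roots of the reflections in $\Gamma$. We use the Shephard--Todd classification \cite{lt}.

If $\Gamma$ is irreducible and primitive, it appears in the following table.
$$\begin{array}{c|ccccc}
&G_{23}&G_{24}&G_{25}&G_{26}&G_{27}\\ \hline
\text{roots}&15&21&12&21&45\\
\text{degrees}&2,6,10&4,6,14&6,9,12&6,12,18&6,12,30
\end{array}$$
Since $F$ is invariant, the number of roots exceeds $3d+3$ exactly in cases (1) and (2) of the theorem.

If $\Gamma$ is irreducible and imprimitive, then $\Gamma=G(n,p,3)$, which has at most $3n+3$ roots. The form $F$ is a polynomial in
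$$XYZ,\qquad X^n+Y^n+Z^n,\qquad X^nY^n+Y^nZ^n+Z^nX^n.$$
If $d\ge2n$, there are at most $3d/2+3$ roots. If $d<2n$, irreducibility forces $d=n$ and $F=X^d+Y^d+Z^d+c(XYZ)^{d/3}$, up to a scalar. This form factors when $c^3=-27$. At a singular point we would have $X^d=Y^d=Z^d=-(c/3)(XYZ)^{d/3}$, so the curve is smooth for all other $c$. The three coordinate vertices and the $3d$ roots of $G(d,d,3)$ are quasi-Galois points of $C_{d,c}$.

Finally, let $\Gamma$ be reducible. Then $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_1$ acts on $X,Y$ and $\Gamma_2$ acts on $Z$. There are at most $k+1$ roots, where $k$ is the number of roots of $\Gamma_1$. Write $F=\sum F_j(X,Y)Z^{d-j}$. Each $F_j$ is $\Gamma_1$-invariant, and some $F_j$ with $j>0$ is non-zero. Consider the image of $\Gamma_1$ in ${\rm PGL}_2(\C)$.

If it is cyclic, then $k\le2$. If it is $A_4$, then $k\le14$. If it is dihedral, then $k\le n+2$, where $n$ is the number of antidiagonal reflections in a suitable basis. These generate $G(n,n,2)$, so $F$ is a polynomial in $XY$, $X^n+Y^n$ and $Z$. Irreducibility gives $n\le d$.

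For $S_4$ the short orbits on $\PP^1$ have sizes $6,8,12$, and for $A_5$ they have sizes $12,20,30$. So $k+1\le27$ and $k+1\le63$, respectively. It remains to consider $d<8$ and $d<20$, respectively. Then the only non-zero $F_j$ with $j>0$ has simple zeros along the smallest orbit. The root and the mirror of a reflection lie in the same orbit, and an invariant form has no simple zero on a mirror. For $S_4$ this gives $d\ge6$ and $k+1\le21\le3d+3$. For $A_5$ it gives $k+1\le51$, and irreducibility shows that $C$ is the curve in (3).

For that curve, take any of the $50$ points in the two larger short orbits, and represent a generator of its stabilizer by a reflection with this root. The reflection fixes $F_{12}$, because $F_{12}$ does not vanish on its mirror. Together with $(0:0:1)$, we obtain $51$ points.
\end{proof}

\section{Curves of genus at least two}

\begin{proposition}\label{high}
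If $d$ is sufficiently large, $g\ge2$, and $C$ has at least $11d/4$ quasi-Galois points, then $C$ is projectively equivalent to some $C_{d,c}$.
\end{proposition}

Suppose that there is a sequence of counterexamples with $d\to\infty$. All asymptotic notation refers to this sequence, and we pass to subsequences freely. Put $\mu=d^{2/3}$. Since $\sum m_P(m_P-1)\le d^2$, only $O(d^{2/3})$ points have multiplicity greater than $\mu$. We can therefore choose a set $S$ of
$$N=(11/4+o(1))d$$
quasi-Galois points of multiplicity at most $\mu$. At each $P\in S$ choose a lift $\sigma_P$ of prime order. Let $\Sigma=\{\sigma_P^{\pm1}\mid P\in S\}$, and let $\Theta\subset\Aut(\tC)$ be the set of automorphisms induced by products of two elements of $\Sigma$.

\begin{lemma}\label{growth}
We have $|\Theta|\gg d^2$.
\end{lemma}

\begin{proof}
Suppose that $|\Theta|=o(d^2)$. Choose $\varepsilon\to0$ so slowly that $|\Theta|/\varepsilon=o(d^2)$. Consider pairs $(\sigma,\tau)\in\Sigma^2$ of lifts at distinct points $P,Q$. Call a pair \emph{bad} if $\overline{PQ}$ belongs to $\mathcal E$ and contains at most $\varepsilon N$ points of $S$. Call it \emph{good} otherwise.

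By Lemma \ref{four}(1), there are at most $8\varepsilon N^2=o(d^2)$ bad pairs, and at most $2/\varepsilon$ lines of $\mathcal E$ contain more than $\varepsilon N$ points of $S$. The map $h=\sigma^{-1}\tau$ is determined by $\overline h$ and $\overline{PQ}$. So the good pairs give at most $(4+2/\varepsilon)|\Theta|=o(d^2)$ maps $h$.

Regard the roots of the elements of $\Sigma$ as points of $\PP(M)$. There are between $N$ and $2N$ of them, and each determines its point of $S$, by Lemma \ref{roots}. The good pairs give $n=o(d^2)$ distinct lines $(h-1)V$. If these lines contain $k_1,\dots,k_n$ roots, then $\sum k_i(k_i-1)\le4N^2$. Hence the number of incidences is
$$\sum k_i\le n+2N\sqrt n=o(d^2).$$
The line $r(\sigma)+r(\tau)=\sigma(h-1)V$ is determined, up to two choices, by the incidence $r(\sigma^{-1})\subset(h-1)V$. Thus the roots span only $o(d^2)$ lines. By Fact \ref{beck}, all but $o(d)$ of them lie on a single line $R$.

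Let $S'$ be the set of $P\in S$ for which both $r(\sigma_P)$ and $r(\sigma_P^{-1})$ lie on $R$. Let $S''\subset S'$ consist of those $P$ with $\sigma_PR\ne R$. For $P\in S''$ and $Q\in S'\setminus\{P\}$, the map $h=\sigma_P^{-1}\sigma_Q$ has $(h-1)V=\sigma_P^{-1}R$. This line meets $R$ exactly in $r(\sigma_P^{-1})$. So $h$ determines $P$, and then $Q$. It follows that $|S''|(|S'|-1)=o(d^2)$, and $|S''|=o(d)$. Lemma \ref{dihedral} applied to $S'\setminus S''$ gives $N\le d+o(d)$, a contradiction.
\end{proof}

Let $\Gamma$ be the group generated by $\Sigma$, and let $W$ be the span of $\Gamma V$.

\begin{lemma}\label{linear}
The group $\Gamma$ is finite, and the kernel of $\Gamma\to\Aut(\tC)$ consists of scalars. The dimension of $W$ is bounded, and the morphism defined by $W$ has degree $D=d+o(d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth} and Fact \ref{classical}(1), we have $g\gg d^2$. Any non-constant function $f$ generates $\C(\tC)$ together with a suitable $\pi_P$. So $\deg f\gg d$ by Fact \ref{classical}(2).

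In the Cayley graph of the image of $\Gamma$, each ball of radius two contains a fixed positive proportion of the vertices. Hence the diameter is bounded. By Schreier's lemma, the kernel is generated by words of bounded length. These are multiplications by functions of degree $O(\mu)=o(d)$, so they are scalars. By Fact \ref{classical}(4), $\Gamma$ is finite.

Every element of $\Gamma$ is now a scalar multiple of a word of bounded length. Take $r+1$ independent sections from $\bigcup_{\gamma\in\Gamma}\gamma V$, including a basis of $V$. They map $\tC$ birationally onto a curve of degree at most $d+O(r\mu)$ in $\PP^r$. For a large fixed $r$, this contradicts $g\gg d^2$ by Fact \ref{classical}(2). The remaining assertions follow.
\end{proof}

Suppose that $V\subset\bigoplus_{\psi\in I}W_\psi\subset W$, with all $W_\psi\ne0$, and let $e_\psi$ be the projections. Put
$$\Omega=\{\psi\in I\mid e_\psi V\ne0\},\qquad\lambda(\psi)=\ker(e_\psi|_V).$$
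A \emph{family} for this decomposition is a set $\{\sigma_1,\dots,\sigma_n\}$ of the chosen lifts $\sigma_P$ such that $\sigma_1W_\psi=W_{\pi\psi}$ for a permutation $\pi$ of $I$, and each $t_i=\sigma_1^{-1}\sigma_i$ acts on each $W_\psi$ as a root of unity.

\begin{lemma}\label{family}
Consider a family with $n\ge|I|+23$. After deleting at most $|I|$ members and renumbering, there are a non-zero function $\alpha:\Omega\to\{0,\pm1\}$, distinct roots of unity $\zeta_i$, and distinct two-dimensional subspaces $a,b\subset V$ with the following properties.
\begin{itemize}
\item[(1)] We have $\pi\Omega=\Omega$. For $\psi\in\Omega$, we have $\sigma_ie_\psi V=e_{\pi\psi}V$, and $t_i$ acts on $W_\psi$ as $\zeta_i^{\alpha(\psi)}$.
\item[(2)] The pair $(\lambda(\psi),\lambda(\pi\psi))$ is $(a,b)$ if $\alpha(\psi)=1$, and is $(b,a)$ if $\alpha(\psi)=-1$. If $\alpha(\psi)=0$, then $\lambda(\pi\psi)=\lambda(\psi)$. Moreover, $\sum_\psi\alpha(\psi)=0$.
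\item[(3)] If $\alpha(\psi)=0$ and $\pi\psi=\psi$, then every $\sigma_i$ fixes $e_\psi V$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_i$ be a lift at $P_i$, and let $t_i$ act on $W_\psi$ as $c_{i\psi}$. For a given $\psi$, put $E=\sigma_1e_\psi|_V$ and $E'=e_{\pi\psi}|_V$. Then $c_{i\psi}E-E'$ vanishes on $V_{P_i}$. Any two of the $V_{P_i}$ span $V$, so $E=0$ if and only if $E'=0$. This gives $\pi\Omega=\Omega$. Now let $\psi\in\Omega$.

If $E'=cE$, then $c_{i\psi}=c$ unless $\ker E=V_{P_i}$, which happens for at most one $i$. Delete all such members and put $\alpha(\psi)=0$. After renumbering, we have $c_{i\psi}=1$ and $E'=E$ for these $\psi$.

If $E$ and $E'$ are independent, then $c_{i\psi}E-E'$ has rank one and kernel $V_{P_i}$. In particular, the $c_{i\psi}$ are distinct. Three rank-one members of a pencil with distinct kernels have the same image. Hence $E=a_\psi\otimes w$ and $E'=b_\psi\otimes w$ for a vector $w$ and independent $a_\psi,b_\psi\in V^*$, and
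$$P_i=[c_{i\psi}a_\psi-b_\psi].$$
Some $\psi_0$ is of this second kind, since the $t_i$ are distinct on $V$. Put $\zeta_i=c_{i\psi_0}$, $a=\ker a_{\psi_0}$ and $b=\ker b_{\psi_0}$. For any $\psi$ of the second kind, the two parametrizations of the line containing the $P_i$ differ by a M\"obius transformation sending $\zeta_i$ to $c_{i\psi}$. By Fact \ref{bs} and $t_1=1$, it is $z\mapsto z^{\alpha(\psi)}$ with $\alpha(\psi)=\pm1$. Evaluating at $0$ and $\infty$ gives the stated pairs in (2).

The permutation $\pi$ moves as many elements out of $\lambda^{-1}(a)$ as into it, so $\sum\alpha(\psi)=0$. The other assertions follow from the two descriptions of $E$ and $E'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
By Fact \ref{classical}(3), $\Gamma$ has an abelian normal subgroup $A$ of bounded index. Decompose $W$ into the eigenspaces of $A$. The $\sigma_P$ in any one coset of $A$ form a family. Discarding $o(d)$ points of $S$, we may assume that each family has $\gg d$ members and satisfies Lemma \ref{family}. All these lifts preserve $W_0=\bigoplus_{\psi\in\Omega}e_\psi V\supset V$.

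Let $\mathcal W$ be the permutation group of $\Omega$ generated by the permutations $\pi$ of the families. Let $\Lambda\subset\mathbb Q^\Omega$ be spanned by the $\mathcal W$-translates of their functions $\alpha$. For such a translate $\beta$, let $\zeta^\beta$ denote the map of $W_0$ which acts on $e_\psi V$ as $\zeta^{\beta(\psi)}$. It is induced by an element of $A$ for all $\zeta$ in a cyclic group of order $\gg d$.

Suppose that $\beta_1,\dots,\beta_k$ are independent translates. Their entries are bounded and sum to zero. So the homomorphism $(\zeta_j)\mapsto\prod\zeta_j^{\beta_j}$ to ${\rm PGL}(W_0)$ has kernel of bounded order. By Lemma \ref{linear}, we obtain a subgroup of $\Aut(\tC)$ of order $\gg d^k$. Hence $\dim\Lambda\le2$.

Suppose that $\dim\Lambda=1$, so that all the translates are $\pm\alpha$. Put $e_\pm=\sum_{\alpha(\psi)=\pm1}e_\psi$ and $R=e_+V+e_-V$. By Lemma \ref{family}(2), $\dim R=2$. For distinct members $\sigma,\tau$ of a family, both $\sigma\tau^{-1}$ and $\sigma^{-1}\tau$ act on $W_0$ as maps $\zeta^\alpha$, and $(\zeta^\alpha-1)V\subset R$. Lemma \ref{roots} gives first $r(\sigma),r(\tau)\subset R$, and then $\sigma^{-1}R=R$. This contradicts Lemma \ref{dihedral}.

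Thus $\dim\Lambda=2$. Each $\psi\in\Omega$ defines a weight $\beta\mapsto\beta(\psi)$ in $\Lambda^*$. Consider a quotient of two products of $j\le3$ sections from the spaces $e_\psi V$, where the two products have the same total weight. It has degree at most $3D$ and is fixed by $\gg d^2$ automorphisms, so it is constant. In particular, $\Omega$ embeds in $\Lambda^*$, and each $e_\psi V$ is spanned by one section $x_\psi$. We identify $\Omega$ with its image, and $\mathcal W$ with a finite subgroup of ${\rm GL}(\Lambda^*)={\rm GL}_2(\mathbb Q)$. It lies in a dihedral group of order $8$ or $12$.

Merge the families which have the same $\pi$. The results are families for $W_0=\bigoplus\C x_\psi$, and we apply Lemma \ref{family} to them. Their functions $\alpha$ are the previous ones up to sign, and we view these as linear forms on $\Lambda^*$. Now distinct families have distinct $\pi$. Each $\pi$ is non-trivial by Lemma \ref{family}(2), so it has the same prime order as the members of its family, namely two or three. If the order is two, then $\sigma_1t_i\sigma_1^{-1}=t_i^{-1}$, so $\alpha\circ\pi=-\alpha$.

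We note two properties of a family with $n$ members.
\begin{itemize}
\item[(a)] If $\psi\ne\psi'$ and $\alpha(\psi)=\alpha(\psi')$, then $n\le\deg(x_\psi/x_{\psi'})\le D$, because the $t_i$ fix this function. If also $\alpha(\psi)=0$ and $\pi$ fixes $\psi$ and $\psi'$, then the $\sigma_i$ fix it too, and $2n\le\deg(x_\psi/x_{\psi'})$.
\item[(b)] Suppose that $\pi^2=1$, that $\pm\psi\in\Omega\setminus\{0\}$ with $\alpha(\psi)=0$, and that another family has $\alpha'$ independent of $\alpha$. Then $\pi\psi=\psi$ and $n\le D/2$. Indeed, $\alpha'(\psi)\ne0$ gives $\lambda(-\psi)\ne\lambda(\psi)=\lambda(\pi\psi)$, while $\pi\psi=\pm\psi$.
\end{itemize}
We claim that, if $|\Omega|\ge4$, the families have at most $5D/2$ members in total.

\emph{Case 1: $\mathcal W$ contains an element $\rho$ of order three.} A non-zero $\rho$-orbit in $\Omega$ spans $\Lambda^*$ and has sum zero. So every $\alpha$ takes the three values $1,-1,0$ on it. The values $\alpha(\psi),\alpha(\rho\psi)$ determine $\psi$. Hence $\Omega\setminus\{0\}$ is either one orbit $T=\{\psi_1,\psi_2,\psi_3\}$ or $T\cup(-T)$.

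If $\Omega=T\cup\{0\}$, then $\mathcal W\subset S_3$. The function $(x_{\psi_1}/x_0)^3$ is a constant multiple of $(x_{\psi_1}/x_{\psi_2})(x_{\psi_1}/x_{\psi_3})$, and similarly for the other indices. So $\deg(x_{\psi_i}/x_0)\le2D/3$. By (a), the total is at most $3\cdot D/3+2\cdot2D/3=7D/3$.

Now let $\Omega\supset T\cup(-T)$, and consider a family with, say, $\alpha(\psi_3)=0$. Then $\alpha(\psi_1)=\alpha(-\psi_2)$, and $(x_{\psi_1}/x_{-\psi_2})^2$ is a constant multiple of $x_{-\psi_3}/x_{\psi_3}$. So $n\le D/2$ by (a). At most two families have $\pi$ of order three. A reflection $\pi$ is determined by $\ker\alpha$, for which there are three possibilities. If $\pi=-1$ occurs, then all the $\alpha$ are proportional by (b), and at most one reflection occurs. So there are at most five families.

\emph{Case 2: $\mathcal W$ is a $2$-group.} There are at most five families, and all have $\pi^2=1$. Since $\alpha\circ\pi=-\alpha$ and $\dim\Lambda=2$, their functions $\alpha$ are not all proportional. If there are at most two families, the total is at most $2D$ by (a). Otherwise $-1\in\mathcal W$, so $\Omega=-\Omega$. We show that each family then has $n\le D/2$.

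By (b), we may assume that $\alpha=\pm1$ on $\Omega\setminus\{0\}$. Choose another family with $\alpha'$ independent of $\alpha$, and let $\pi'$ be its permutation. Then $\alpha'$ vanishes at some $\psi_1\in\Omega\setminus\{0\}$, since otherwise Lemma \ref{family}(2) gives $\alpha'=\pm\alpha$. By (b), $\pi'\psi_1=\psi_1$. We may assume $\alpha(\psi_1)=1$. At a point of $\Omega$ where $\alpha'\ne0$, the permutation $\pi'$ changes $\lambda$, and hence changes $\alpha$. So $\alpha$ and $\alpha\circ\pi'$ are independent. In these coordinates,
$$\Omega\setminus\{0\}=\{\pm\psi_1,\pm\psi_2\},\qquad\psi_1=(1,1),\quad\psi_2=(1,-1),\quad\pi'\psi_2=-\psi_2.$$
The products $x_{\psi_1}x_{-\psi_1}$ and $x_{\psi_2}x_{-\psi_2}$ are proportional, so the four sections map $\tC$ to a smooth quadric. Its two rulings give
$$\deg(x_{\psi_1}/x_{\psi_2})+\deg(x_{\psi_1}/x_{-\psi_2})\le D.$$
A member of the second family exchanges these two functions up to scalars. So both have degree at most $D/2$, and (a) gives $n\le D/2$. This proves the claim.

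Since $5/2<11/4$, we conclude that $|\Omega|=3$, and so $W_0=V$. Thus $(11/4+o(1))d$ quasi-Galois points are extendable. Proposition \ref{fermat} now contradicts the choice of the sequence.
\end{proof}

\section{Curves of genus one}

\begin{proposition}\label{elliptic}
If $g=1$ and $d\ge5$, there are at most $9d/4+O(1)$ quasi-Galois points.
\end{proposition}

\begin{proof}
The secant map sends $(x,y)\in\tC\times\tC$ to the line through $\varphi(x)$ and $\varphi(y)$. It has degree $d(d-1)$. It is given by a net without fixed components in $|\mathcal L|$, where $\mathcal L=(L\boxtimes L)(-\Delta)$ and $\Delta$ is the diagonal. Let $\nu_b$ be the multiplicities of its base points, including the infinitely near ones. Then
$$\sum\nu_b\le\sum\nu_b^2=\mathcal L^2-d(d-1)=d(d-3).$$
Let $\sigma\in G[P]\setminus\{1\}$. It has at most four fixed points, so $\mathcal L$ has degree at least $2d-4$ on its graph. On this graph the secant map is $\pi_P$, of degree at most $d$. Hence the sum of the $\nu_b$ along the graph is at least $d-4$.

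Distinct automorphisms with the same linear part have disjoint graphs. So each linear part occurs for at most $d(d-3)/(d-4)=d+O(1)$ such $\sigma$. Choose a subgroup of prime order in each non-trivial $G[P]$. Those generated by an element with linear part $-1$ or $e^{2\pi i/3}$ number at most $2d+O(1)$. The others consist of translations. Apart from at most seven, each of them has at least four non-trivial elements. So they number at most $d/4+O(1)$.
\end{proof}

\section{Rational curves}
In this section $\tC=\PP^1$, and we work with the elements of $G[P]\subset{\rm PGL}_2(\C)$ rather than their lifts. We call an element \emph{admissible} if it is non-trivial and lies in some $G[P]$. If $V$ has orders $0<j_1<j_2$ at $x$, put $w(x)=j_1+j_2-3$. Pl\"ucker's formula gives $\sum_xw(x)=3(d-2)$.

The involutions of $\PP^1$ are the points outside the conic $\det=0$ in the projective plane $\Pi$ of traceless $2\times2$ matrices. The involutions on a line of $\Pi$ are those which exchange two given points $x,y$. For a tangent line of the conic, they are those which fix a given point $x=y$.

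\begin{lemma}\label{trace}
Fix $c\ne4$. Among $n$ involutions, there are $O(n^{3/2})$ pairs $(\sigma,\tau)$ with ${\rm tr}(\sigma\tau)^2/\det(\sigma\tau)=c$.
\end{lemma}

\begin{proof}
For given $\sigma$, the equation defines a smooth conic in $\Pi$, or a line if $c=0$. This curve determines $\sigma$. Two such curves share at most four points, and the bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{involutions}
There are at most $9(d-3)$ admissible involutions. At most $(2+1/\sqrt2)d$ of them lie on any line of $\Pi$.
\end{lemma}

\begin{proof}
The secant map $\Phi$ on ${\rm Sym}^2\PP^1\cong\PP^2$ is given by three forms of degree $d-1$ without common factor. It has degree $d(d-1)/2$. The tangent lines of the diagonal conic are the sets $x+\PP^1$, and $\Phi$ maps each of them into a line. Every other line is the set of orbits of an involution, and it is mapped into a line if and only if this involution is admissible.

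The line $\xi$ through points $p,v$ is mapped into a line if and only if the Wronskian $\det(\Phi,\partial_v\Phi,\partial_v^2\Phi)(p)$ vanishes for all $p\in\xi$. This Wronskian has bidegree $(3d-6,3)$ in $(p,v)$ and is unchanged by $v\mapsto v+cp$. So it is a section of $\mathcal O(3d-9,3)$ on the variety of flags $(p,\xi)$. Dividing by the equation of the dual of the diagonal conic, we obtain a section $\sum\xi_iA_i(p)$ with $\deg A_i=3d-9$. Thus a non-tangent line corresponds to an admissible involution if and only if it is invariant under the vector field $A=\sum A_i\partial_i$.

We now use the standard bound for invariant lines (cf.\ \cite{pereira}). By Fact \ref{finite}, $A$ is not a multiple of the radial field. The form $\det(p,A,\partial_AA)$ has degree $9(d-3)$ and vanishes on every invariant line. If it were zero, exactly one invariant line would pass through a general point. Two tangent lines pass through such a point, so only finitely many tangent lines would be invariant. This contradicts Fact \ref{finite}, and the first assertion follows.

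A line of $\Pi$ corresponds to the pencil of lines through a point of ${\rm Sym}^2\PP^1$. In affine coordinates centered there, write $\Phi=\Phi_k+\dots+\Phi_{d-1}$, with $\Phi_i$ homogeneous of degree $i$ and $\Phi_k\ne0$. We have
$$k^2\le(d-1)^2-d(d-1)/2\le d^2/2.$$
The line with direction $v$ is mapped into a line if and only if the vectors $\Phi_i(v)$ do not span $\C^3$. By Fact \ref{finite}, some $\det(\Phi_k,\Phi_i,\Phi_j)$ is non-zero. Its degree is at most $2d+d/\sqrt2$.
\end{proof}

\begin{lemma}\label{odd}
The admissible elements of odd prime order generate at most $6(d-2)$ cyclic subgroups. For fixed $m$ and large $d$, only $O(\log d)$ of these belong to points of multiplicity at most $m$.
\end{lemma}

\begin{proof}
Let $\sigma\in G[P]$ have odd prime order $p$. Call the pair $\{x,y\}$ of its fixed points its \emph{axis}. Take a basis $s_0,s_1,s_2$ of $V$ with orders $0,j_1,j_2$ at $x$. Then $\pi_P$ is given by one of
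$$s_2/s_1,\qquad s_2/(s_0+cs_1),\qquad(s_1+cs_2)/(s_0+c's_2).$$
Its order $j$ at $x$ is divisible by $p$. So $3\le p\le j_2\le w(x)+2$.

Fix a coordinate $z$ on $\PP^1$ vanishing at $x$, and put $u=1/z(y)$. Up to a scalar, $\pi_P=z^j(1+c_1z+c_2z^2+\cdots)$, and this is a function of $(z/(1-uz))^p$. Therefore
$$c_1=ju,\qquad 2jc_2=(j+1)c_1^2.$$
The coefficient $c_1$ is independent of $c,c'$, except for the second type with $j_1=1$ and the third type with $j_2=j_1+1$. In each of these cases the last equation is quadratic in $c$, with non-zero leading coefficient. The third type requires $j_1\ge3$. Hence $x$ lies on at most four axes, and there are at most $\frac12\sum4w(x)=6(d-2)$ subgroups.

Now let $\sigma\in G[P]$ and $\tau\in G[Q]$ have odd prime orders and disjoint axes, where $m_P,m_Q\le m$. Let $E$ be the divisor of a line through $P$ and $Q$, viewed as a measure of mass $d$. By (\ref{move}), a word of bounded length in $\sigma,\tau$ changes the measure of any set by $O(1)$. Suppose that $\langle\sigma,\tau\rangle$ is not virtually solvable. Point stabilizers in a free subgroup of ${\rm PGL}_2(\C)$ are cyclic, so Fact \ref{tits} gives
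$$2d=E(T_1)+E(aT_2)+E(T_3)+E(bT_4)=d+O(1).$$
This is false for large $d$. So the group is virtually solvable. It preserves no set of one or two points, and hence it is one of $A_4,S_4,A_5$.

It follows that the invariant in Lemma \ref{trace}, for the two involutions with the same axes as $\sigma$ and $\tau$, lies in a fixed finite set not containing $4$. If there are $n$ axes, we obtain $n(n-7)=O(n^{3/2})$, so $n=O(1)$. Finally, the order of $\sigma$ divides $d-m_P$, which leaves $O(\log d)$ primes.
\end{proof}

Our next aim is to show that products of two admissible involutions have few fixed points. Fix $m\ge1$. Take parameters $x\ne y$ and non-zero parameters $q,\alpha_i,\beta_i$ $(1\le i\le2m)$. Put
$$u=\frac1{y-x},\qquad t=\frac{z-x}{1-u(z-x)},\qquad
H(t)=\exp\sum_{j\ge1}\frac{\sum_i(\beta_i^j-\alpha_i^j)}{j(1-q^j)}\,t^j,$$
$$F=(z-x)^e\,(1-u(z-x))^\delta\,H(t).$$
If $q^j\ne1$ for $1\le j\le n$, then $H$ is defined modulo $t^n$. To this order it is the unique solution of
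\begin{equation}\label{qdiff}
H(0)=1,\qquad H(t)=H(qt)\prod_i\frac{1-\alpha_it}{1-\beta_it}.
\end{equation}

\begin{lemma}\label{zero}
There is an integer $n=n(m)\ge2$ with the following property. Let $U\subset\C[z]$ be a subspace of dimension at most three, let $e\in\{0,1,2\}$, and let $\delta\ge n$ be an integer. Consider the variety of all $s\in U$ and parameters as above such that $q^j\ne1$ for $1\le j\le n$ and
$$s\equiv F\pmod{(z-x)^n}.$$
Then $y$ is constant on each of its irreducible components.
\end{lemma}

\begin{proof}
Suppose that this fails for every $n$. The function field $K_n$ of an offending component has a $\C$-derivation with $y'\ne0$. Extend it to $K_n[[z-x]]$ by $z'=0$. The elements $s,s',s'',s'''$ of $U\otimes K_n$ are linearly dependent. So $F,F',F'',F'''$ are dependent modulo $(z-x)^{n-3}$.

Pass to a non-principal ultraproduct of the $K_n$. We obtain a differential field $K$ of characteristic zero and parameters in $K$ such that $y'\ne0$, $\delta'=0$, $\delta\notin\mathbb Z$, $q$ is not a root of unity, and $F,F',F'',F'''\in K[[z-x]]$ are linearly dependent over $K$. We contradict this by finding a point where $F^{(k)}/F$ has a pole of order exactly $k$, for $1\le k\le3$.

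A pair with $\alpha_i/\beta_j\in q^{\mathbb Z}$ contributes a rational factor to $H$. Remove such pairs successively. If nothing remains, then $F$ is $(1-u(z-x))^\delta$ times a rational function of $z$, say of order $\nu$ at $y$. The leading term of the rational function $F^{(k)}/F$ at $y$ is
$$(-y')^k(\delta+\nu)(\delta+\nu-1)\cdots(\delta+\nu-k+1)\,(z-y)^{-k}\ne0,$$
as required.

Suppose that some pairs remain. Consider the subfield generated over $\mathbb Q$ by $\delta$, the parameters, their first three derivatives, and the coefficients of the linear relation. Since $q$ is not a root of unity, this finitely generated field embeds in a local field in which $|q|\ne1$ (\cite[Lemma 4.1]{tits}). Each remaining pair contributes to $H$ the factor
$$\prod_{l\ge0}\frac{1-\alpha_iq^lt}{1-\beta_iq^lt}\quad(|q|<1),\qquad\text{or}\qquad
\prod_{l\ge1}\frac{1-\beta_iq^{-l}t}{1-\alpha_iq^{-l}t}\quad(|q|>1).$$
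The $F^{(k)}/F$ are computed from these products by the chain rule. They are therefore meromorphic functions of $t$, and they satisfy the same linear relation.

No cancellation occurs between the remaining factors. So $H$ has a geometric progression of poles $t_l\to\infty$, with $t_l'/t_l=O(l)$. The corresponding values of $z$ are
$$z_l=y-\frac{(x-y)^2}{t_l-x+y},\qquad\text{so that}\qquad z_l'=y'+O(l/|t_l|).$$
For large $l$ we have $z_l'\ne0$. Then each differentiation raises the order of the pole at $z_l$ by one, which gives the contradiction.
\end{proof}

\begin{proposition}\label{rational}
Fix $m\ge1$. A rational curve of sufficiently large degree $d$ has fewer than $11d/4$ quasi-Galois points of multiplicity at most $m$.
\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma \ref{odd}, we can choose $N=(11/4+o(1))d$ admissible involutions belonging to distinct points of multiplicity at most $m$. Since $2+1/\sqrt2<11/4$, Lemma \ref{involutions} and Fact \ref{beck} show that they span $\gg d^2$ lines of $\Pi$. At most $2N$ of these lines are tangent to the conic. Let $n$ be as in Lemma \ref{zero}. By Lemma \ref{trace}, only $O(d^{3/2})$ pairs have a product of order at most $n$. We show that the remaining pairs span only $O(d)$ lines, which is a contradiction.

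Let $\sigma\in G[P]$ and $\tau\in G[Q]$ be such a pair. The line they span is determined by the two fixed points $x,y$ of $\sigma\tau$, and both involutions exchange $x$ and $y$. Choose the coordinate $z$ so that none of the finitely many points arising in this way is $\infty$. We regard $V$ as a space of polynomials of degree at most $d$.

Let $s\in V$ define $\overline{PQ}$, and let $e,e'$ be its orders at $x,y$. By (\ref{move}), $|e-e'|\le m$. Since $e+e'\le d$, both $d-e$ and $d-e'$ exceed $n$. After scaling,
$$s=(z-x)^e(1-u(z-x))^{d-e}H_s(t),$$
where $H_s$ is a polynomial with $H_s(0)=1$. The map $\sigma\tau$ is $t\mapsto qt$, with $q^j\ne1$ for $1\le j\le n$. By (\ref{move}), the function $H_s(t)/H_s(qt)$ has degree at most $2m$. It is finite and non-zero at $0$ and $\infty$. So $H_s$ satisfies (\ref{qdiff}) for suitable non-zero $\alpha_i,\beta_i$. Hence $s/(z-x)^e\equiv F/(z-x)^e$ modulo $(z-x)^n$, where $\delta=d-e$.

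Fix $x$. There are three possible values of $e$. For each, apply Lemma \ref{zero}, with exponent $0$ in place of $e$, to
$$U=\{f/(z-x)^e\mid f\in V,\ {\rm ord}_xf\ge e\}.$$
With $x$ fixed, the equations have bounded degree in a bounded number of variables, so there are $O(1)$ components. Thus each $x$ is paired with only $O(1)$ points $y$. By symmetry, each $y$ is paired with only $O(1)$ points $x$.

If $e\ge3$, then $w(x)>0$, so there are $O(d)$ such pairs. For $e\le2$, apply Lemma \ref{zero} with $U=V$. The equations have degree at most $d$ in $x$, and bounded degree in $s,u,q,\alpha_i,\beta_i$. By B\'ezout's theorem on the product of $\PP^1$ with a projective space of bounded dimension, there are $O(d)$ components. So there are $O(d)$ values of $y$, and again $O(d)$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d>12$, each $C_{d,c}$ has exactly $3d+3$ quasi-Galois points, by Theorem \ref{ext} and Proposition \ref{fermat}. For all other curves, assertions (1) and (2) follow from Propositions \ref{high} and \ref{elliptic}, and from Proposition \ref{rational} with $m=1$. By Lemmas \ref{involutions} and \ref{odd}, a rational curve has at most $9(d-3)+6(d-2)<15d$ quasi-Galois points. This is (3).
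\end{proof}

\end{document}
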